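\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\mm{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\cc{\mathfrak{c}}

\begin{document}

\title[Decreasing Hilbert functions]{Decreasing Hilbert functions in fixed embedding dimension and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every pair $(v,e)$ for which a one-dimensional Cohen--Macaulay local ring of embedding dimension $v$ and multiplicity $e$ can have a decreasing Hilbert function, together with every level at which the decrease can occur. In particular, in embedding dimension four a decrease is possible exactly when $e \ge 21$, and only one decreasing Hilbert function occurs when $e = 21$. All cases are realized by unions of smooth branches with distinct tangents. In characteristic zero, the least multiplicity in each embedding dimension is also attained by an irreducible curve.
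\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

All rings in this paper are commutative and Noetherian, and $\ell(M)$ is the length of a module $M$.

Let $(R,\mm)$ be a one-dimensional Cohen--Macaulay local ring, such as the local ring of a point on a reduced curve. Three basic invariants measure how singular $R$ is:
\begin{itemize}
\item
the \emph{Hilbert function} $H(n) = \ell(\mm^n/\mm^{n+1})$, which counts the minimal generators of $\mm^n$;

\item
the \emph{embedding dimension} $v = H(1)$; and

\item
the \emph{multiplicity} $e$, which is the value of $H(n)$ for all large $n$.
\end{itemize}

One always has $H(n) \le e$, but $H$ need not climb steadily to its final value. We say that $H$ \emph{decreases at level $t$} if $H(t) < H(t-1)$. The first examples were found in the 1970s~\cite{HW,ES}, and Sally~\cite{Sally} conjectured that none exist in small embedding dimension. Work since then has produced both examples and monotonicity theorems, most of them stated in terms of $v$ and $e$. They are partial answers to the following.

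\begin{prob}\label{prob:main}
For which $v$ and $e$ is the Hilbert function of every one-dimensional Cohen--Macaulay local ring of embedding dimension $v$ and multiplicity $e$ nondecreasing?
\end{prob}

We solve Problem~\ref{prob:main}, with no hypothesis on the characteristic or the residue field. The obstructions come from a short length count and a theorem of Eakin and Sathaye. Most of the work lies in showing that there are no others. For this we start from the cone over a staircase-shaped set of points in the plane, and adjoin functions supported at the corners of the staircase. Lengthening one row of the staircase raises the multiplicity by one and keeps the number of corners fixed. This is how we reach every admissible multiplicity without raising the embedding dimension.

Our results are the following.

\begin{itemize}
\item
A decreasing Hilbert function exists with invariants $(v,e)$ if and only if
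\[
v = 4 \text{ and } e \ge 21, \qquad v \in \{5,6\} \text{ and } e \ge 15, \qquad \text{or} \qquad v \ge 7 \text{ and } e \ge v+3
\]
(Corollary~\ref{c:pairs}). More precisely, Theorem~\ref{t:main} lists all triples $(v,e,t)$ for which a decrease at level $t$ occurs.

\item
For $4 \le v \le 7$, exactly one decreasing Hilbert function has the least possible multiplicity (Theorem~\ref{t:unique}). For $v = 4$ it is $1,4,9,16,15,21,21,\ldots$.

\item
In characteristic zero, all of the above pairs $(v,e)$, with at most $26$ exceptions, are realized by explicitly parametrized irreducible curves (Section~\ref{sec:branches}). The pairs of least multiplicity are never exceptions.
\end{itemize}

Before this work, monotonicity was known for $v \le 3$ in equal characteristic~\cite{Elias}, for $e \le v+2$ (see~\cite{RV}), and for $v = 4$ and $e \le 16$~\cite{EM}. Decreasing examples were known in each embedding dimension $v \ge 4$~\cite{Orecchia,GR}, but to our knowledge the set of multiplicities that occur had not been determined.

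\section{Hilbert functions and Sally's conjecture}
\label{sec:background}

This section fixes notation, records the results we quote, and reviews earlier work. More background can be found in~\cite{RV}.

Fix a one-dimensional Cohen--Macaulay local ring $(R,\mm)$. Its \emph{tangent cone} is the graded ring $G = \bigoplus_n \mm^n/\mm^{n+1}$, and for $x \in \mm$ we write $x^*$ for the class of $x$ in $G_1$. Replacing $R$ by $R[X]_{\mm R[X]}$ does not change $H$, so when proving restrictions on $H$ we may assume the residue field is infinite. In that case $\mm$ has a principal reduction $xR$. Such an $x$ is a nonzerodivisor and satisfies $\ell(R/xR) = e$.

Let $x \in \mm$ be any nonzerodivisor. Computing $\ell(R/x\mm^n)$ in two ways gives $\ell(\mm^n/x\mm^n) = \ell(R/xR)$, and hence
\begin{equation}\label{eq:defect}
\ell(\mm^{n+1}/x\mm^n) = \ell(R/xR) - H(n) \qquad \text{for all } n \ge 0.
\end{equation}
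In particular $H(n) \le e$. If $xR$ is a reduction of $\mm$ and $H(n) = e$, then $\mm^{n+1} = x\mm^n$, so $H$ is constant from $n$ on.

We use two classical theorems. The second is needed only for Theorem~\ref{t:unique}.

\begin{thm}[Eakin--Sathaye \cite{ES}]\label{t:es}
Let $I$ be an ideal in a local ring with infinite residue field, and let $n, r \ge 1$. If $I^n$ can be generated by fewer than $\binom{n+r}{r}$ elements, then $I^n = (a_1, \ldots, a_r)I^{n-1}$ for some $a_1, \ldots, a_r \in I$.
\end{thm}

\begin{thm}[Macaulay, Gotzmann; see {\cite[Sections~4.2 and~4.3]{BH}}]\label{t:gotzmann}
Let $J$ be an ideal generated by forms of degree $d \ge 1$ in a polynomial ring $S$ over a field, and suppose $\dim (S/J)_d = \binom{d+2}{2}$. Then $\dim (S/J)_{d+1} \le \binom{d+3}{2}$. If equality holds, then $\dim (S/J)_n = \binom{n+2}{2}$ for all $n \ge d$.
\end{thm}

The following is known about Problem~\ref{prob:main} and its variants.
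\begin{itemize}
\item
If $G$ is Cohen--Macaulay, then $H$ is nondecreasing. This covers $v \le 2$. Elias~\cite{Elias} proved Sally's conjecture for $v = 3$ in equal characteristic, and Puthenpurakal~\cite{Puth} gave another proof that also applies to certain modules.

\item
The function $H$ is nondecreasing if $e \le v+2$ (see~\cite{RV}). Elias and Mart\'inez-Borruel~\cite{EM} proved the same for $v = 4$ and $e \le 16$.

\item
Orecchia~\cite{Orecchia} found reduced curves with decreasing Hilbert function in every embedding dimension $v \ge 5$, and Gupta and Roberts~\cite{GR} did so for $v = 4$. Our curves are unions of smooth branches, as theirs are, and we make no claim that each individual small example below is new.

\item
For numerical semigroup rings, D'Anna, Di Marca and Micale~\cite{DDM} proved monotonicity when $v \in \{4,5\}$ and $e \le 8$, and Oneto and Tamone~\cite{OT} studied the decreasing case when $e - v$ is small. Gorenstein examples were constructed in~\cite{OST}.
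\end{itemize}

An \emph{ordinary singularity} over a field $k$ is the complete local ring of a union of smooth branches, each parametrized by $k[[x]]$, whose tangent lines are pairwise distinct. Such a ring is reduced of dimension one, and so it is Cohen--Macaulay.

\section{Obstructions to a decrease}
\label{sec:obstructions}

In this section we show that a decrease at level $t$ prevents each of $\mm, \ldots, \mm^{t+1}$ from being obtained from the previous power using only two elements. The numerical consequences are collected in Proposition~\ref{p:bounds}. The first lemma is in the spirit of the arguments for embedding dimension three in~\cite{Elias,Puth}.

\begin{lemma}\label{l:two}
Suppose the residue field of $R$ is infinite, and $\mm^n = (x,y)\mm^{n-1}$ for some $x, y \in \mm$ and $n \ge 1$. Then $H(t) \ge H(t-1)$ for every $t \ge \max(1, n-1)$.
\end{lemma}

\begin{proof}
The ideal $(x,y)$ contains $\mm^n$, so it lies in no associated prime of $R$. If $\lambda$ and $\lambda'$ have different residues, then $x + \lambda y$ and $x + \lambda' y$ generate $(x,y)$, so they do not lie in the same associated prime. There are finitely many associated primes, so after replacing $x$ by some $x + \lambda y$ we may assume $x$ is a nonzerodivisor.

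Since $t + 1 \ge n$, we have $\mm^{t+1} = (x,y)\mm^t$. Therefore multiplication by $y$ induces a surjection
\[
\mm^t/x\mm^{t-1} \longrightarrow \mm^{t+1}/x\mm^t.
\]
By~\eqref{eq:defect}, these modules have lengths $\ell(R/xR) - H(t-1)$ and $\ell(R/xR) - H(t)$.
\end{proof}

\begin{prop}\label{p:bounds}
If $H$ decreases at level $t$, then for $1 \le n \le t+1$,
\begin{enumerate}[(a)]
\item
$H(n) \ge \binom{n+2}{2}$, and

\item
$H(n-1) \le e - n - 1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume the residue field is infinite. If (a) fails, then Theorem~\ref{t:es} with $r = 2$ gives $\mm^n = (x,y)\mm^{n-1}$, contrary to Lemma~\ref{l:two}.

Suppose (b) fails. Let $xR$ be a reduction of $\mm$, and let $A = G/x^*G$. By~\eqref{eq:defect},
\[
\dim A_n = \ell\big(\mm^n/(x\mm^{n-1} + \mm^{n+1})\big) \le e - H(n-1) \le n.
\]
Apply Theorem~\ref{t:es} with $r = 1$ to the localization of $A$ at its graded maximal ideal. Comparing terms of degree $n$, we find $y \in \mm$ with $A_n = y^*A_{n-1}$. This says $\mm^n = (x,y)\mm^{n-1} + \mm^{n+1}$. By Nakayama's lemma $\mm^n = (x,y)\mm^{n-1}$, which again contradicts Lemma~\ref{l:two}.
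\end{proof}

\begin{notation}\label{n:v0}
For $t \ge 2$, let
\[
q(t) = \left\lceil (t+2) \Big/ \binom{t}{2} \right\rceil, \qquad v_0(t) = q(t) + 3, \qquad \text{and} \qquad e_0(t) = \binom{t+3}{2}.
\]
Thus $v_0(2) = 7$, $v_0(3) = 5$, and $v_0(t) = 4$ for $t \ge 4$, while $e_0(2) = 10$, $e_0(3) = 15$, and $e_0(4) = 21$.
\end{notation}

\begin{cor}\label{c:necessary}
If $H$ decreases at level $t$, then $t \ge 2$, $v \ge v_0(t)$, $e \ge e_0(t)$, and $e \ge v+3$.
\end{cor}

\begin{proof}
Proposition~\ref{p:bounds}(a) gives $e \ge H(t+1) \ge e_0(t)$, and part~(b) with $n = 2$ gives $v \le e-3$. Since $G$ is generated by $v$ elements of degree one, we also have
\[
\binom{v+t-2}{t-1} \ge H(t-1) > H(t) \ge \binom{t+2}{2}.
\]
This is impossible if $t = 1$ or if $v \le 3$. For $t = 2$ it says $v > 6$. For $t = 3$ it says $\binom{v+1}{2} > 10$, that is, $v \ge 5$.
\end{proof}

\section{Constructing rings with a decrease}
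\label{sec:constructions}

We now give three ways to produce a decrease at a prescribed level $t \ge 2$. Proposition~\ref{p:weighttwo} supplies large embedding dimension with small multiplicity. Proposition~\ref{p:corners} supplies the least embedding dimension with arbitrary multiplicity. Lemma~\ref{l:addline} raises both invariants by one.

In the first two constructions, $k$ is a field, $B$ is a $k[[x]]$-algebra that is free of finite rank, and $R$ is generated over $k[[x]]$ by finitely many elements of $xB$. Such an $R$ is finite and free over $k[[x]]$, so it is Cohen--Macaulay of dimension one. Every maximal ideal of $R$ lies under a maximal ideal of $B$, and the latter contains $xB$. Hence $R$ is local with residue field $k$, and $\mm$ is generated by $x$ and the chosen elements.

\begin{prop}\label{p:weighttwo}
Let $B$ have rank $e$, and fix $X, Y, Z_1, \ldots, Z_q \in B$. Let $P_n$ be the $k$-span of the elements $X^iY^j$ with $i + j \le n$, and use bars for images in $B/xB$. Suppose that
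\begin{enumerate}[(i)]
\item
$\dim \overline P_{t+1} = \binom{t+3}{2}$;

\item
$\overline Z_1, \ldots, \overline Z_q$ are linearly independent modulo $\overline P_2$; and

\item
$B/xB = \overline P_t + \overline Z_1 \overline P_{t-2} + \cdots + \overline Z_q \overline P_{t-2}$.
\end{enumerate}
Then $R = k[[x]][xX, xY, x^2Z_1, \ldots, x^2Z_q]$ has embedding dimension $q+3$ and multiplicity $e$, and
\[
H(t-1) = e - t - 1, \qquad H(t) = e - t - 2.
\]
\end{prop}

\begin{proof}
We have $xP_1 \subset \mm \subset xP_1 + x^2B$, and therefore
\begin{equation}\label{eq:sandwich}
x^nP_n \subset \mm^n \subset x^nP_n + x^{n+1}B \qquad \text{for all } n \ge 1.
\end{equation}
The ideal $\mm^{t-1}$ contains $x^tP_t$ and each $x^2Z_i \cdot x^{t-2}P_{t-2}$. By (iii) and Nakayama's lemma, these elements generate $x^tB$ over $k[[x]]$. It follows that $\mm^n = x^nP_n + x^{n+1}B$ for all $n \ge t-1$, so that
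\[
H(n) = \dim \overline P_n + e - \dim \overline P_{n+1} \qquad \text{for all } n \ge t-1.
\]
For large $n$ this equals $e$. By (i), the monomials in $\overline X$ and $\overline Y$ of degree at most $t+1$ are linearly independent, which gives the stated values of $H(t-1)$ and $H(t)$.

Finally, suppose $ax + bxX + cxY + \sum_i d_ix^2Z_i \in \mm^2$, with coefficients in $k$. Reducing modulo $x^2B$ gives $a = b = c = 0$. Then~\eqref{eq:sandwich} gives $\sum_i d_i \overline Z_i \in \overline P_2$, so every $d_i$ vanishes by (ii).
\end{proof}

Condition (iii) bounds $e$ in terms of $q$ and $t$. To remove this bound, we let the adjoined element vanish to different orders on different branches. We use the standard lifting of a monomial ideal to a set of points (see~\cite{GGR}).

\begin{defn}\label{d:staircase}
Fix an infinite field $k$ and integers $t \ge 2$ and $r \ge 0$. The \emph{staircase} is the set
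\[
\Gamma = \{(i,j) \in \ZZ_{\ge 0}^2 : i + j \le t+1\} \cup \{(i,0) : t+1 < i \le t+1+r\},
\]
which has $e_0(t) + r$ elements. For $\gamma = (i,j)$, let $|\gamma| = i+j$. The \emph{corners} of $\Gamma$ are its maximal elements in the coordinatewise order. They form the set
\[
C = \{(t+1-j,\, j) : 1 \le j \le t+1\} \cup \{(t+1+r,\, 0)\}.
\]
There are $t+2$ corners, and each satisfies $|\gamma| \ge t+1$. We partition $C$ into $q(t)$ nonempty \emph{blocks} $C_1, \ldots, C_{q(t)}$, each of size at most $\binom{t}{2}$.

Choose distinct $\alpha_0, \alpha_1, \ldots \in k$ and distinct $\beta_0, \beta_1, \ldots \in k$, and identify $(i,j) \in \Gamma$ with the point $(\alpha_i, \beta_j) \in k^2$. Let $W$ be the ring of functions $\Gamma \to k$, and let $X, Y \in W$ be the coordinate functions. Let $W_n \subset W$ be the space of polynomial functions of degree at most $n$, and let $\varepsilon_\gamma \in W$ be the indicator function of $\gamma$.
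\end{defn}

No two corners share a row or a column, so the corners can be placed at any $t+2$ points with distinct $X$-coordinates and distinct $Y$-coordinates. The polynomials of degree at most $t-2$ form a space of dimension $\binom t2$, and general points impose independent conditions on this space as long as there are at most $\binom t2$ of them. We may therefore choose the $\alpha_i$ and $\beta_j$ so that
\begin{equation}\label{eq:general}
\text{every function on a block } C_i \text{ is the restriction of an element of } W_{t-2}.
\end{equation}
We fix such a choice from now on.

\begin{lemma}\label{l:newton}
For $\gamma = (i,j)$, let $\nu_\gamma = \prod_{a < i}(X - \alpha_a)\prod_{b < j}(Y - \beta_b) \in W$.
\begin{enumerate}[(a)]
\item
For each $n$, the functions $\nu_\gamma$ with $\gamma \in \Gamma$ and $|\gamma| \le n$ form a basis of $W_n$. In particular, $\dim W_n = \binom{n+2}{2}$ for $n \le t+1$, and $W_n = W$ for $n \ge t+1+r$.

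\item
If $\gamma$ is a corner, then $\nu_\gamma$ is a nonzero multiple of $\varepsilon_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\nu_\gamma$ is nonzero at $\gamma' \in \Gamma$ exactly when $\gamma' \ge \gamma$ coordinatewise. This proves (b). It also shows that $\nu_\gamma = 0$ for $\gamma \notin \Gamma$, and, by triangularity, that the $\nu_\gamma$ with $\gamma \in \Gamma$ form a basis of $W$. Since the products defining $\nu_\gamma$ for $|\gamma| \le n$ span the polynomials of degree at most $n$, part (a) follows.
\end{proof}

\begin{prop}\label{p:corners}
Let $B = W[[x]]$, and for $1 \le i \le q(t)$ let
\[
z_i = \sum_{\gamma \in C_i} \varepsilon_\gamma\, x^{|\gamma| - t + 1}.
\]
Then $R = k[[x]][xX, xY, z_1, \ldots, z_{q(t)}]$ is an ordinary singularity of embedding dimension $v_0(t)$ and multiplicity $e_0(t) + r$, and its Hilbert function decreases at level $t$.
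\end{prop}

\begin{proof}
Each $z_i$ lies in $x^2B$. So the branch indexed by $(a,b) \in \Gamma$ is smooth with tangent direction $(1, \alpha_a, \beta_b, 0, \ldots, 0)$, and $R$ is an ordinary singularity.

Let $R' = k[[x]][xX, xY]$, with maximal ideal $\nn$. For $n \ge 0$,
\[
\nn^n = \Big\{ \sum_{d \ge n} f_dx^d : f_d \in W_d \Big\},
\]
so $\dim \nn^n/\nn^{n+1} = \dim W_n$. Expand each element of $B$ uniquely in the terms $\nu_\gamma x^d$, with $\gamma \in \Gamma$ and $d \ge 0$. By Lemma~\ref{l:newton}(a),
\begin{equation}\label{eq:membership}
\text{an element of } R' \text{ involves } \nu_\gamma x^d \text{ only if } d \ge |\gamma|.
\end{equation}
For $j \le t-1$, consider the ideal
\[
\cc_j = \bigoplus_{\gamma \in C} \varepsilon_\gamma\, x^{|\gamma| - j}\, k[[x]]
\]
of $B$. We have $x\cc_j = \cc_{j-1}$ and $\mm \subset \nn + \cc_{t-1} \subset xB$. Hence
\begin{equation}\label{eq:powers}
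\nn^n \subset \mm^n \subset \nn^n + \cc_{t-n} \qquad \text{for all } n \ge 1.
\end{equation}

Every corner satisfies $\varepsilon_\gamma \in W_{|\gamma|}$ and $|\gamma| \ge t+1$, so $\cc_0 \subset \nn^{t+1}$. For $n \ge t$ it follows that $\cc_{t-n} = x^{n-t}\cc_0 \subset \nn^{n+1}$, and then~\eqref{eq:powers} gives $\mm^n = \nn^n$. Thus $H(n) = \dim W_n$ for all $n \ge t$. In particular, the multiplicity is $|\Gamma| = e_0(t) + r$, and $H(t) = \binom{t+2}{2}$.

Next, for $g \in W_{t-2}$, the ideal $\mm^{t-1}$ contains
\[
z_i \cdot gx^{t-2} = \sum_{\gamma \in C_i} g(\gamma)\,\varepsilon_\gamma\, x^{|\gamma| - 1}.
\]
By~\eqref{eq:general}, it therefore contains $\varepsilon_\gamma x^{|\gamma|-1}$ for every corner $\gamma$. These $t+2$ elements are linearly independent modulo $R'$, by~\eqref{eq:membership} and Lemma~\ref{l:newton}(b). Since $\mm^t = \nn^t$, we conclude that
\[
H(t-1) \ge \dim \nn^{t-1}/\nn^t + (t+2) = \binom{t+1}{2} + t + 2 = H(t) + 1.
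\]

It remains to find the embedding dimension. Suppose $ax + bxX + cxY + \sum_i d_iz_i \in \mm^2$, with coefficients in $k$. Reducing modulo $x^2B$ gives $a = b = c = 0$, so $\sum_i d_iz_i \in R' + \cc_{t-2}$ by~\eqref{eq:powers}. Fix $\gamma \in C_i$. The term $\nu_\gamma x^{|\gamma|-t+1}$ appears in no element of $\cc_{t-2}$, and since $t \ge 2$, it appears in no element of $R'$. It appears in $z_i$ and in no other $z_j$. Hence $d_i = 0$, and the embedding dimension is $q(t) + 3$.
\end{proof}

\begin{example}\label{e:corners}
Let $t = 4$. The staircase has $21 + r$ points and six corners, which we place at six points not on a conic. There is one block, so one element $z$ is adjoined. It equals $x^2$ on five of the corner branches, $x^{2+r}$ on the sixth, and $0$ on all other branches. Multiplying $z$ by the six quadratic monomials in $x, xX, xY$ gives six extra generators of $\mm^3$, while its products with the cubic monomials all lie in $\mm^5$. So $H(3) \ge 16$ and $H(4) = 15$, for every $r \ge 0$.
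\end{example}

\begin{cor}\label{c:minimale}
Suppose $k$ is infinite, $t \ge 2$, and $v_0(t) \le v \le e_0(t) - 3$. Then there is an ordinary singularity over $k$ of embedding dimension $v$ and multiplicity $e_0(t)$ whose Hilbert function decreases at level $t$.
\end{cor}

\begin{proof}
Take $r = 0$ in Definition~\ref{d:staircase}, so that $W_{t+1} = W$ and the corners are the elements with $|\gamma| = t+1$. Let $B = W[[x]]$, and for $i \le q(t)$ let $Z_i$ be the indicator function of $C_i$. By Lemma~\ref{l:newton}, the functions supported on $C$ form a complement to $W_t$ in $W$. Since $W_2 \subset W_t$, the $Z_i$ are independent modulo $W_2$. By~\eqref{eq:general}, the spaces $Z_iW_{t-2}$ together span all functions supported on $C$.

As $v - 3 \le e_0(t) - 6 = \dim W/W_2$, we can extend the list to functions $Z_1, \ldots, Z_{v-3}$ that are independent modulo $W_2$. Now Proposition~\ref{p:weighttwo} applies. The branches are smooth with distinct tangents, for the same reason as in Proposition~\ref{p:corners}.
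\end{proof}

\begin{lemma}\label{l:addline}
Let $R = k[[x_1, \ldots, x_v]]/I$ be an ordinary singularity with Hilbert function $H$. Then
\[
R^+ = k[[x_1, \ldots, x_v, u]]/(I, ux_1, \ldots, ux_v)
\]
is an ordinary singularity whose Hilbert function equals $H(n) + 1$ for all $n \ge 1$.
\end{lemma}

\begin{proof}
The curve defined by $R^+$ is the union of the original curve and the $u$-axis. For $n \ge 1$, the $n$-th power of its maximal ideal is $\mm^n \oplus u^nk[[u]]$.
\end{proof}

\section{The classification}
\label{sec:classification}

We can now match the obstructions of Section~\ref{sec:obstructions} with the constructions of Section~\ref{sec:constructions}.

\begin{thm}\label{t:main}
Fix positive integers $v$, $e$, $t$ and an infinite field $k$. The following are equivalent.
\begin{enumerate}[(a)]
\item
Some one-dimensional Cohen--Macaulay local ring of embedding dimension $v$ and multiplicity $e$ has a Hilbert function that decreases at level $t$.

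\item
We have $e \ge \max\big\{v+3, \binom{t+3}{2}\big\}$, and one of the following holds:
\[
t = 2 \text{ and } v \ge 7; \qquad t = 3 \text{ and } v \ge 5; \qquad t \ge 4 \text{ and } v \ge 4.
\]

\item
Some ordinary singularity over $k$ of embedding dimension $v$ and multiplicity $e$ has a Hilbert function that decreases at level $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Corollary~\ref{c:necessary}. Assume (b), and write $v_0 = v_0(t)$ and $e_0 = e_0(t)$. Since $t \ge 2$, Lemma~\ref{l:addline} raises both $v$ and $e$ by one and preserves a decrease at level $t$.

If $e - v \ge e_0 - v_0$, then Proposition~\ref{p:corners} gives an example with invariants $(v_0,\, e - v + v_0)$. We apply Lemma~\ref{l:addline} to it $v - v_0$ times.

Otherwise $3 \le e - v < e_0 - v_0$, so $v' = e_0 - (e-v)$ satisfies $v_0 < v' \le e_0 - 3$. Corollary~\ref{c:minimale} gives an example with invariants $(v', e_0)$. We apply Lemma~\ref{l:addline} to it $e - e_0$ times.
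\end{proof}

Taking the least admissible level for each $v$ solves Problem~\ref{prob:main}.

\begin{cor}\label{c:pairs}
There is a one-dimensional Cohen--Macaulay local ring of embedding dimension $v$ and multiplicity $e$ whose Hilbert function decreases at some level if and only if
\begin{enumerate}[(a)]
\item $v = 4$ and $e \ge 21$,
\item $v \in \{5,6\}$ and $e \ge 15$, or
\item $v \ge 7$ and $e \ge v+3$.
\end{enumerate}
\end{cor}

\begin{remark}\label{r:semigroups}
Corollary~\ref{c:pairs} applies to numerical semigroup rings. It gives monotonicity for four generators up to multiplicity $20$, and for five or six generators up to multiplicity $14$; compare~\cite{DDM}. Our examples are not semigroup rings, and we make no claim that these bounds are sharp for that class.
\end{remark}

At the threshold multiplicity, the inequalities of Proposition~\ref{p:bounds} leave very little freedom.

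\begin{thm}\label{t:unique}
Suppose $H$ decreases at level $t$ and $e = \binom{t+3}{2}$. Then
\[
H(t-1) = \binom{t+2}{2} + 1, \qquad H(t) = \binom{t+2}{2}, \qquad H(n) = e \quad \text{for } n > t.
\]
Moreover, for each pair $(v,e)$ in Table~\ref{tb:minimal}, the function shown is the only decreasing Hilbert function with these invariants.
\end{thm}

\begin{table}[ht]
\begin{tabular}{r|r|r|l}
$v$ & least $e$ & level & Hilbert function \\
\hline\hline
4 & 21 & 4 & $1, 4, 9, 16, 15, 21, 21, \ldots$ \\
\hline
5 & 15 & 3 & $1, 5, 11, 10, 15, 15, \ldots$ \\
\hline
6 & 15 & 3 & $1, 6, 11, 10, 15, 15, \ldots$ \\
\hline
7 & 10 & 2 & $1, 7, 6, 10, 10, \ldots$ \\
\hline
\end{tabular}
\vspace*{1.5ex}
\caption{Decreasing Hilbert functions of least multiplicity}
\label{tb:minimal}
\end{table}

\begin{proof}
We may assume the residue field $k$ is infinite. Proposition~\ref{p:bounds} gives
\[
\binom{t+2}{2} \le H(t) < H(t-1) \le e - t - 1 = \binom{t+2}{2} + 1
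\]
and $H(t+1) \ge e$. This proves the first assertion. In each row of the table, Theorem~\ref{t:main} leaves only the level shown. The first assertion then determines every entry, except for $H(2)$ in the first row.

So let $v = 4$, $e = 21$ and $t = 4$. Write $G = S/J$, where $S$ is a polynomial ring over $k$ in four variables, and let $J'$ be the ideal generated by $J_4$. Then $\dim (S/J')_4 = 15$ and $\dim (S/J')_5 \ge H(5) = 21$. By Theorem~\ref{t:gotzmann}, $S/J'$ has Krull dimension three, so the forms in $J_4$ have a common factor $F$ of positive degree. Since $\dim J_4 = 20 = \dim S_3$, the form $F$ is linear and $J_4 = FS_3$.

Choose $z \in \mm$ such that $z^*$ is the image of $F$. Then $z\mm^3 \subset \mm^5$. For $n \le 4$ we have $J_nS_{4-n} \subset (F)$, and hence $J_n \subset (F)$. Therefore
\begin{equation}\label{eq:layers}
H(n) = \binom{n+2}{2} + \dim z^*G_{n-1} \qquad \text{for } 1 \le n \le 4.
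\end{equation}
In particular, $\dim z^*G_2 = 6$.

Let $xR$ be a reduction of $\mm$. Since $H(5) = e$, we have $\mm^6 = x\mm^5$. Thus $B = x^{-5}\mm^5$ is a subring of the total quotient ring of $R$, with $\mm \subset xB$ and $\ell(B/xB) = 21$. As $x^*G_5 \ne 0$ and $z^*G_5 = 0$, we can write $\mm = (x,y,w,z)$.

From $zx^3 \in \mm^5 = x^5B$ we get $z \in x^2B$, so $z^2\mm \subset x^5B = \mm^5$. Hence $z^*G_2$ is spanned by the products of $z^*$ with the six quadratic monomials in $x^*, y^*, w^*$, and these six products must be linearly independent. It follows that $z^*x^*$, $z^*y^*$ and $z^*w^*$ are linearly independent. It also follows that the submodule $\mm^4 + z(x,y,w)^2$ of $x^4B$ has length at least $15 + 6 = 21$ modulo $\mm^5 = x^5B$, so it equals $x^4B$. Thus $z^2 \in x^4B \subset \mm^3$. We conclude that $\dim z^*G_1 = 3$, and~\eqref{eq:layers} gives $H(2) = 9$.
\end{proof}

\section{Irreducible curves}
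\label{sec:branches}

The curves constructed so far have $e$ branches. In this section $k$ has characteristic zero, and we apply Proposition~\ref{p:weighttwo} with $B = k[[s]]$ to obtain curves with one branch.

\begin{lemma}\label{l:vandermonde}
If $a_1, \ldots, a_e$ are distinct nonnegative integers, then the powers $(1+s)^{a_1}, \ldots, (1+s)^{a_e}$ form a basis of $k[[s]]/(s^e)$.
\end{lemma}

\begin{proof}
The coefficient of $s^j$ in $(1+s)^a$ is a polynomial of degree $j$ in $a$. So the determinant of the coefficient matrix is a nonzero rational multiple of the Vandermonde determinant of the $a_i$.
\end{proof}

\begin{thm}\label{t:branches}
Suppose $t \ge 2$ and
\begin{equation}\label{eq:range}
\max\Big\{v+3, \binom{t+3}{2}\Big\} \le e \le \binom{t+2}{2} + (v-3)\binom{t}{2}.
\end{equation}
Let $u = 1+s$ and $M = t+2$. Then the domain
\[
R = k[[\, s^e,\ s^eu,\ s^eu^M,\ s^{2e}u^{M^2},\ s^{2e}u^{2M^2},\ \ldots,\ s^{2e}u^{(v-3)M^2}\,]] \subset k[[s]]
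\]
has embedding dimension $v$ and multiplicity $e$, and its Hilbert function decreases at level $t$.
\end{thm}

\begin{proof}
In Proposition~\ref{p:weighttwo}, take $B = k[[s]]$, $x = s^e$, $X = u$, $Y = u^M$, and $Z_l = u^{lM^2}$ for $1 \le l \le v-3$. The exponents $i + jM + lM^2$ with $i + j \le t+1$ and $l \ge 0$ are pairwise distinct. By Lemma~\ref{l:vandermonde}, at most $e$ distinct powers of $u$ are linearly independent in $B/xB$, and at least $e$ distinct powers span it. Conditions (i), (ii) and (iii) involve
\[
\binom{t+3}{2}, \qquad v+3, \qquad \text{and} \qquad \binom{t+2}{2} + (v-3)\binom t2
\]
distinct powers of $u$, respectively. So all three follow from~\eqref{eq:range}.
\end{proof}

\begin{example}\label{e:branch}
Let $t = 4$, $v = 4$ and $e = 21$. By Theorems~\ref{t:branches} and~\ref{t:unique}, the ring
\[
k[[\, s^{21},\ s^{22},\ s^{21}(1+s)^6,\ s^{42}(1+s)^{36}\,]]
\]
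has Hilbert function $1, 4, 9, 16, 15, 21, 21, \ldots$.
\end{example}

\begin{cor}\label{c:branches}
Every pair $(v,e)$ in Corollary~\ref{c:pairs} is realized by a subring of $k[[s]]$ with decreasing Hilbert function, with the possible exception of these $26$ pairs:
\begin{enumerate}[(a)]
\item
$v = 4$ and $e \in \{22, \ldots, 27\} \cup \{32, \ldots, 35\} \cup \{44\}$;

\item
$v = 5$ and $17 \le e \le 20$, or $v = 6$ and $e = 20$;

\item
$7 \le v \le 10$ and $v+4 \le e \le 14$.
\end{enumerate}
In particular, for every $v \ge 4$, the least multiplicity in Corollary~\ref{c:pairs} is attained by an irreducible curve.
\end{cor}

\begin{proof}
Fix $v \ge 4$, and let $I_t$ be the set of integers from $\binom{t+3}{2}$ to $\binom{t+2}{2} + (v-3)\binom t2$. By Theorem~\ref{t:branches}, each $e \ge v+3$ that lies in some $I_t$ is realized. The set $I_t$ contains all integers from $e_0(t)$ to $e_0(t+1) - 1$ as soon as $(v-3)\binom t2 \ge 2t+4$. This inequality holds for $t \ge 7$ if $v = 4$, for $t \ge 4$ if $v \in \{5,6\}$, and for $t \ge 3$ if $v \ge 7$. In these three cases the sets $I_t$ therefore cover all $e \ge 45$, all $e \ge 21$, and all $e \ge 15$, respectively.

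The smaller values of $t$ contribute the following. For $v = 4$ we have $I_4 = \{21\}$, $I_5 = \{28, \ldots, 31\}$ and $I_6 = \{36, \ldots, 43\}$. For $v = 5$ we have $I_3 = \{15, 16\}$, and for $v = 6$ we have $I_3 = \{15, \ldots, 19\}$. For $v \ge 7$ we have $v + 3 \in I_2$. The pairs not yet covered are the ones listed.
\end{proof}

The $26$ pairs are realized by reducible curves, so they do not affect the solution of Problem~\ref{prob:main}. We have not decided them for irreducible curves.

\begin{prob}\label{prob:branches}
Decide which of the pairs listed in Corollary~\ref{c:branches} are realized by irreducible curves with decreasing Hilbert function.
\end{prob}

\end{document}
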